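# Two-stage error correction with four-bit messages at arbitrarily low SNR for continuous-variable quantum key distribution

Claude

*Autonomous unpublished manuscript*

**Abstract-** Limited precision restricts the reconciliation efficiency and frame error rate (FER) of integrated decoders for continuous-variable quantum key distribution (CV-QKD). The two-stage decoder of Zhou et al. uses 10- and 12-bit words and reaches an efficiency of about 0.89 at FER < 0.1. Here a two-stage method is proposed whose stored channel samples and belief propagation (BP) messages have only $w$ bits. At every signal-to-noise ratio (SNR) in $(0,0.37]$, it provably reaches efficiencies of 0.957, 0.984 and 0.990 for $w=4$, 5 and 6. Its FER is exponentially small in the frame length, and its decoding time is linear. As the SNR tends to zero, the efficiency loss is of order $4^{-w}$, which is the best order possible for any decoder with $w$-bit samples. At the 25 km and 50 km operating points of Zhou et al., five-bit words raise the secure key rate (SKR) from the reported 0.0601 and 0.0144 bits/pulse to 0.084 and 0.026 bits/pulse. The results are existence theorems for long frames. They improve word width, efficiency and FER, but not hardware throughput.

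## I. Introduction

CV-QKD distributes secret keys with coherent states and standard telecom receivers [1,2]. Its raw data are very noisy, so the key rate depends on correcting errors close to the Shannon limit at an SNR far below 0 dB. This is usually done by BP decoding of low-rate low-density parity-check (LDPC) codes. On a chip, every sample and message of such a decoder must fit in a short word.

An early FPGA decoder [3] used 19-bit words, according to [4]. Zhou et al. reduced the width to 8–12 bits by adding a second stage that removes residual bit errors [4,5], and reached 544.03 Mbps and 393.33 Mbps at code rates 0.2 and 0.1 [5]. Throughputs of 1.44 Gbps and 0.78 Gbps have also been reported [6]. Cil and Schmalen approached floating-point performance at rate 0.01 with 10-bit logarithmic messages [7], and a 2026 study recommends 8 bits at rate 0.02 [8]. All these widths were found empirically for particular codes.

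In classical communication, table-based decoders work well with messages of a few bits, as shown numerically [9–11]. Spatially coupled codes provably approach capacity, but the proofs in [12,13] concern unquantized BP. Rigorous quantization bounds are known for a single channel, where the loss falls as the inverse square of the alphabet size [14], and for polar codes [15]. To our knowledge, no near-capacity guarantee has been proved for BP with a fixed message width at arbitrarily low SNR.

There are two obstacles. First, messages are rounded in every iteration, so small losses could accumulate. Second, the proofs in [12,13] use the fact that better inputs to a node give better outputs, and a quantizer can destroy this monotonicity.

This paper overcomes both. A quantizer is given whose loss in each iteration is at most a small multiple of the decoding progress in that iteration. The total loss then does not grow with the number of iterations or as the SNR falls. Monotonicity is replaced by a fixed-point construction of the decoder tables. The architecture uses known parts: coupled generator-matrix codes [13,16], an outer code [17], windowed decoding [18] and reconstruction tables [9,10]. The information balance in the proof is related to the potential method of [13].

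Section II describes the precision problem and the method. Section III proves the FER and efficiency bounds and discusses cost and SKR. Section IV concludes.

## II. Methods

### A. The problem of limited precision at low SNR

We use the binary-input Gaussian model of [4,7], which multidimensional reconciliation [19] approaches in large dimension. Bob holds $N$ independent uniform raw bits $u_c$, and Alice holds

$$r_c=\sqrt s\,(-1)^{u_c}+g_c, \tag{1}$$

where $s$ is the SNR and the $g_c$ are independent standard Gaussians. A scheme with net leakage $N(1-R)$ bits has efficiency $\beta=R/[\tfrac12\log_2(1+s)]$.

No single fixed-point format works at all SNRs. If log-likelihood ratios (LLRs) are rounded with a fixed step, the channel LLR $2\sqrt s\,r_c$ becomes zero except with probability $e^{-\Omega(1/s)}$. Hence $\beta\to0$ as $s\to0$. We therefore quantize samples and messages on different scales, and store only the messages leaving variable nodes. The weak messages leaving check nodes are recomputed when needed.

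Some notation is required. Let a uniform sign $B$ be observed through a symmetric channel $x$, and let $m$ be its posterior mean. Define

$$M_k(x)=\mathbb E\,m^{2k},\quad Z(x)=\mathbb E\sqrt{1-m^2},\quad I(x)=\mathbb E f(m),\quad f(m)=\sum_{k\ge1}\frac{m^{2k}}{2k(2k-1)}. \tag{2}$$

Here $I$ is the mutual information in nats, $Z$ is the Bhattacharyya parameter, and $f''(m)=1/(1-m^2)$. Write $x\circledast y$ for two conditionally independent observations of one sign. Write $x\boxplus y$ for observations of two independent signs, viewed as an observation of their product. The following facts are standard [20, Ch. 4]:

$$M_k(x\boxplus y)=M_k(x)M_k(y),\qquad Z(x\circledast y)=Z(x)Z(y), \tag{3}$$

$$I(x\circledast y)+I(x\boxplus y)=I(x)+I(y), \tag{4}$$

$$(1-Z)\ln2\le I\le 1-Z,\qquad I/\ln 2\le M_1\le2(1-Z). \tag{5}$$

Let $W$ be the channel from a raw bit to Alice's quantized sample, and let $t$ be its posterior mean. Until Section III.B, $W$ is any symmetric channel with finitely many outputs, $I(W)>0$ and $t_{\max}=\max|t|<1$. Put

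$$\kappa=1+\frac{\mathbb E[t^2/(1-t^2)]}{24\,\mathbb E\,t^2}. \tag{6}$$

### B. Two-stage decoding method

Fix $w\ge3$ and $0<\varepsilon\le1/2$, and set

$$J=2^{w-1}-1,\quad h=\frac{\pi}{2J},\quad \delta=0.15h^2,\quad \lambda=\frac\varepsilon5,\quad \alpha=\frac{e^{3\lambda}(\ln2+2\kappa\delta)}{I(W)},\quad p=\frac{\lambda^4}{13000}. \tag{7}$$

Let $T$ be the smallest positive even integer such that

$$16Le^{-\lambda T/4}\le\lambda p,\qquad L=\lceil T/\lambda\rceil . \tag{8}$$

Thus $T=O(\varepsilon^{-1}\log(1/\varepsilon))$, independently of $W$ and $w$.

**Outer code.** Let $H_2$ be the binary entropy. For $0<\xi<1/2$ with $2H_2(\xi)<1$, there is an infinite family of binary linear expander codes of rate at least $1-2H_2(\xi)$ that correct any fixed error fraction below $\xi^2/48$ in linear time [21]. Take $\xi=\lambda^2/16$ and use $H_2(\xi)\le2\sqrt\xi$. This gives codes of arbitrarily large length $K$ that correct $pK$ errors from at most $\lambda K$ syndrome bits.

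**Graph.** Bob draws $L$ blocks of $K$ private uniform *core bits*, numbered $i=1,\dots,L$. Blocks with $i\le0$ or $i>L$ consist of *dummy* zeros. The raw bits form groups $j=1,\dots,L+T-1$ of size $\lceil\alpha K\rceil$. Each raw bit $u_c$ in group $j$ defines a check $c$. This check is joined to each bit of blocks $j-T+1,\dots,j$ independently with probability $\lambda/K$. The graph is public and fixed in advance.

**Disclosure.** Bob sends the outer syndrome of each core block. For each check he also sends $\sigma_c$, the XOR of $u_c$ and the bits joined to $c$. The reconciled string consists of the raw bits and the core bits. He adds $KL$ private bits and discloses at most $N+\lambda KL$, so the net leakage is at most $N(1-R)$ with

$$R=(1-\lambda)KL/N . \tag{9}$$

**Messages.** Each edge stores an integer $\mu\in\{-J,\dots,J\}$, which takes $w$ bits. In iteration $n$, a block or group with index $i$ has *age* $n-i+1$. A *table* $\rho$ consists of odd maps $\rho_a:\{-J,\dots,J\}\to[-1,1]$, one for each age $a=1,\dots,T$. Each core bit uses one of finitely many tables, selected by its address within its block. Section III.A specifies the tables and the preset messages of the dummy bits.

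---

**The two-stage decoding method**

For $n=1,\dots,L+T-1$, using only checks of positive age:

(a) Core bits of age 1 set their messages to 0. Dummy bits of ages $1,\dots,T$ take their preset messages.

(b) Each core bit $v$ of age $1,\dots,T$ computes, for each adjacent check $c$, the half-LLR

$$\ell_{c\to v}=\operatorname{artanh}\Big[(-1)^{\sigma_c}\,t_c\prod_{v'}\rho_{\mathrm{age}(v')}(\mu_{v'\to c})\Big]. \tag{10}$$

Here $t_c$ is the posterior mean for sample $c$, and $\rho$ is the table of $v$. The product covers the other neighbours of $c$ of age at most $T$.

(c) *First stage.* All core bits of ages $1,\dots,T-1$ simultaneously store, on each of their edges,

$$\mu_{v\to c}=\operatorname{round}\Big[\frac1h\arcsin\tanh\sum_{c'\ne c}\ell_{c'\to v}\Big]. \tag{11}$$

Core bits of age $T$ are decided by the sign of $\sum_c\ell_{c\to v}$.

(d) *Second stage.* The outer decoder corrects the block of age $T$. Its bits are XORed into the adjacent $\sigma_c$.

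---

If every block is decoded correctly, then $\sigma_c=u_c$ at the end.

Exact arithmetic is not required. Each output need only be a fixed function of the inputs in its formula, with sign-symmetric rounding and an error of at most $0.01h$ in the sum and in the angle. Finally, degrees are capped at a constant $D$ chosen below. A check of larger degree is ignored in (b), and a core bit of larger degree treats all its sums as zero.

## III. Results and Analysis

### A. Decoding FER

**Theorem 1.** For every $W$, $w$ and $\varepsilon$ as above, there is $\gamma>0$ such that, for infinitely many $N$, some choice of graph, tables and preset messages gives decoding time $O(N)$ and

$$R\ge\frac{(1-\varepsilon)\,I(W)/\ln 2}{1+4.28\,\kappa/(2^w-2)^2},\qquad \mathrm{FER}\le e^{-\gamma N}. \tag{12}$$

The proof uses three lemmas. The first bounds the loss of one rounding. For the analysis only, define $\hat\theta_0=0$, $\hat\theta_J=\pi/2$, $\hat\theta_\mu=(\mu+0.035)h$ for $0<\mu<J$, and $\hat\theta_{-\mu}=-\hat\theta_\mu$. Put $\hat m_\mu=\sin\hat\theta_\mu$ and $f_t(m)=f(tm)$.

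**Lemma 1.** Let $|t|<1$ and $m=\sin\theta$, where $|\theta|\le\pi/2$ and $|\theta-\mu h|\le0.51h$. Then

$$f_t(m)-f_t(\hat m_\mu)-f_t'(\hat m_\mu)(m-\hat m_\mu)\le0.1495\,h^2A(t)\sqrt{1-m^2}, \tag{13}$$

where $A(t)=2(1-\sqrt{1-t^2})+t^2/[24(1-t^2)]$.

*Proof.* Put $S=|t|/\sqrt{1-t^2}$, and put $\zeta=\sqrt{1-\xi^2}$ for $|\xi|\le1$. We first show that

$$\zeta f_t''(\xi)=\frac{S^2\zeta}{1+S^2\zeta^2}\le A(t). \tag{14}$$

If $S\le1$, the middle expression increases in $\zeta$, so it is at most $t^2\le A(t)$.

If $S>1$, it is at most $S/2$. Write $A=G(S)+S^2/24$ with $G(S)=2-2/\sqrt{1+S^2}$. On $[1,\infty)$, $G$ is increasing and concave, with $G(1)>1/2$, $G(2)>1$ and $G(4)>3/2$. Hence $G(S)\ge\min\{S/2,\ 1/2+S/4,\ 3/2\}$. Each of these three terms is at least $S/2-S^2/24$, which proves (14).

Let $\eta=\theta-\hat\theta_\mu$. By Taylor's formula and (14), the left side of (13) is at most

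$$A(t)\int_{\hat\theta_\mu}^{\theta}(\sin\theta-\sin\phi)\,d\phi=A(t)\big[(1-\cos\eta)\cos\theta+(\eta-\sin\eta)\sin\theta\big].$$

By symmetry assume $\theta\ge0$, so that $\mu\ge0$. There are three cases.

- If $\eta\le0$, the second term is nonpositive and $|\eta|\le0.545h$. The bracket is at most $0.1486h^2\cos\theta$.
- If $\eta>0$ and $\mu>0$, then $\mu<J$. Thus $\eta\le0.475h$ and $\tan\theta\le\cot(0.49h)\le1/(0.49h)$. The bracket is at most $(\eta^2/2+\eta^3\tan\theta/6)\cos\theta\le0.1493h^2\cos\theta$.
- If $\eta>0$ and $\mu=0$, then $\eta=\theta\le0.51h\le0.27$. The same expression is at most $0.14h^2\cos\theta$. ∎

Next we construct the tables. Let $q_a$ be the law of $B\mu$, where $\mu$ is a message held by a bit of age $a$ and sign $B$. By the symmetry of the channel and the updates, this law does not depend on the bit values. The law $q_1$ is concentrated at 0, and $q=(q_2,\dots,q_T)$ lies in a product of simplices $\mathcal P$.

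For any $q\in\mathcal P$, let $\tilde x_a$ be the symmetric channel $B\to\mu$ with law $q_a$. Starting from $y_{T+1}=W$ and the uninformative channel $x_0$, define for $1\le a\le T$

$$y_a=y_{a+1}\boxplus\tilde x_a^{\,\boxplus\mathrm{Poi}(\lambda)},\qquad x_a=x_{a-1}\circledast y_a^{\,\circledast\mathrm{Poi}(\alpha\lambda)}. \tag{15}$$

An exponent $\mathrm{Poi}$ denotes a Poisson number of independent copies, with the number known to the observer. On a tree with all older blocks known, $y_a$ is the observation supplied by a check of age $a$, and $x_a$ is the full observation of a bit of age $a$. Since degrees are Poisson, $x_a$ also describes the inputs to (11).

**Lemma 2.** There are $q\in\mathcal P$ and a distribution $\nu$ on finitely many tables with the following properties. Suppose the incoming messages have laws $q$, the table is drawn from $\nu$, and degrees are not capped. Then for $1\le a<T$ the output (11) at age $a$ has law $q_{a+1}$, and

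$$I(x_a\boxplus y_a)-I(\tilde x_{a+1}\boxplus y_a)\le2\kappa\delta\,Z(x_a)\,[1-Z(y_a)]. \tag{16}$$

Moreover, the decision at age $T$ is wrong with probability at most $2Z(x_T)$, where ties count as errors.

*Proof.* For any $q$ and any table $\rho$, let $F_\rho(q)\in\mathcal P$ be the vector of output laws. Let $t'$ be the posterior mean of an independent copy of $y_a$, and put $\Phi_a(m)=\mathbb E f(t'm)$. This function is even, convex and smooth on $[-1,1]$. For every channel $x$ with posterior mean $m$, we have $I(x\boxplus y_a)=\mathbb E\,\Phi_a(m)$.

For an output message $\mu$, define

$$\Lambda_a=\mathbb E\big[\Phi_a(\hat m_\mu)+\Phi_a'(\hat m_\mu)(B-\hat m_\mu)\big]. \tag{17}$$

For fixed $q$, this is an affine function of the law of $B\mu$. By convexity,

$$\Lambda_a\le\mathbb E\,\Phi_a(\mathbb E[B\mid\mu]). \tag{18}$$

First consider the table *matched* to $q$,

$$\rho_a(\mu)=\frac{q_a(\mu)-q_a(-\mu)}{q_a(\mu)+q_a(-\mu)},\qquad 0/0:=0 .$$

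For this table, the exact value of $\tanh\sum\ell$ is the posterior mean $m$ of $x_a$. The output $\mu$ is a function of the observation, so $B$ can be replaced by $m$ in (17). Rounding and arithmetic errors together are at most $0.51h$. Lemma 1 therefore gives

$$I(x_a\boxplus y_a)-\Lambda_a\le0.1495h^2Z(x_a)\,\mathbb E A(t').$$

The magnitude $|t'|$ equals $|t|$ times an independent factor in $[0,1]$. By (6) and (5),

$$\mathbb E\frac{t'^2}{24(1-t'^2)}\le(\kappa-1)M_1(y_a)\le2(\kappa-1)[1-Z(y_a)].$$

Thus $\mathbb EA(t')\le2\kappa[1-Z(y_a)]$. A Poisson count is zero with positive probability, so $Z(x_a)>0$ and $Z(y_a)<1$. Consequently

$$I(x_a\boxplus y_a)-\Lambda_a<2\kappa\delta Z(x_a)[1-Z(y_a)]. \tag{19}$$

If $\ell$ is the exact sum at age $T$, then $\mathbb E e^{-B\ell}=Z(x_T)$. Markov's inequality gives

$$\Pr(\text{error})\le\Pr(B\ell\le0.01h)\le e^{0.01h}Z(x_T)<2Z(x_T). \tag{20}$$

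Now hold the table fixed and vary $q$. For fixed degrees, all channels have finite alphabets and transition probabilities polynomial in $q$. The sums over Poisson degrees converge uniformly. Hence $F_\rho(q)$, the error probability, $Z(x_T)$ and both sides of (19) are continuous in $q$. The table matched to any point thus satisfies (19) and $\Pr(\text{error})<2Z(x_T)$ on an open neighbourhood of that point.

Cover $\mathcal P$ by finitely many such neighbourhoods, with tables $\rho^i$, and take a subordinate partition of unity $\nu_i(q)$. By Brouwer's theorem, the continuous map $q\mapsto\sum_i\nu_i(q)F_{\rho^i}(q)$ has a fixed point. At that point, the mixture of tables reproduces the laws $q$. Averaging the error bound with weights $\nu_i$ proves the last claim. Averaging (19), and using (18) and the affinity of $\Lambda_a$, proves (16). ∎

The third lemma shows that any such fixed point describes successful decoding.

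**Lemma 3.** The laws of Lemma 2 satisfy $Z(x_T)\le(2/\lambda)e^{-\lambda T/4}$.

*Proof.* Write $z_a=Z(x_a)$. By (3),

$$z_a=z_{a-1}e^{-\alpha\lambda[1-Z(y_a)]},\qquad\text{so}\qquad\alpha\lambda z_a[1-Z(y_a)]\le z_{a-1}-z_a. \tag{21}$$

Consider the variable nodes first, and let $x(\xi)=x_{a-1}\circledast y_a^{\circledast\mathrm{Poi}(\xi)}$. Differentiating the Poisson weights and using (4) gives

$$\frac{d}{d\xi}I(x(\xi))=I(x(\xi)\circledast y_a)-I(x(\xi))=I(y_a)-I(x(\xi)\boxplus y_a).$$

By data processing, this derivative is nonincreasing in $\xi$. Therefore

$$\alpha\lambda[I(y_a)-I(x_a\boxplus y_a)]\le I(x_a)-I(x_{a-1}).$$

Define $\Psi_a=\ln2-I(x_a)+2\kappa\delta z_a\ge0$. Adding $\alpha\lambda$ times (16) and using (21), we obtain for $1\le a<T$

$$\alpha\lambda[I(y_a)-I(\tilde x_{a+1}\boxplus y_a)]\le\Psi_{a-1}-\Psi_a. \tag{22}$$

At the check nodes, (3) gives $M_k(y_{a+1})=M_k(y_a)e^{\lambda[1-M_k(\tilde x_a)]}$. Applying this twice,

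$$M_k(y_{a+2})-M_k(y_{a+1})\le\lambda e^{2\lambda}M_k(y_a)[1-M_k(\tilde x_{a+1})].$$

Sum over $k$ with the weights in (2), and apply (22):

$$\alpha[I(y_{a+2})-I(y_{a+1})]\le e^{2\lambda}(\Psi_{a-1}-\Psi_a).$$

Summing from $a$ to $T-1$ yields $\alpha[I(W)-I(y_{a+1})]\le e^{2\lambda}\Psi_{a-1}$. By (7), $\alpha I(W)=e^{3\lambda}\Psi_0$. Hence

$$\alpha I(y_{a+1})\ge e^{2\lambda}(e^\lambda\Psi_0-\Psi_{a-1})\ge\lambda\ln2+I(x_{a-1})\ge(1+\lambda-z_{a-1})\ln2, \tag{23}$$

where the last step uses (5).

Since $1-Z\ge I$ and $z_a\le z_{a-1}$, equations (21) and (23) give

$$\frac1{z_{a+1}}\ge\frac{1+\lambda(1+\lambda-z_{a-1})\ln 2}{z_{a-1}}.$$

For $\omega_a=(1+\lambda)/z_a-1$, this implies $\omega_{a+1}\ge(1+\lambda\ln2)\omega_{a-1}\ge e^{\lambda/2}\omega_{a-1}$. As $\omega_0=\lambda$ and $T$ is even, $\omega_T\ge\lambda e^{\lambda T/4}$. The claim follows from $z_T\le2/\omega_T$. ∎

*Proof of Theorem 1.* In every core block, assign table $\rho^i$ to a fraction $\nu_i$ of the addresses. In a dummy block of age $a$, let a fraction $q_a(\mu)$ of the addresses send $\mu$. These fractions can be met within $O(1/K)$.

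Consider an aided decoder that receives the true block in step (d), and let $X$ be its total number of first-stage errors. Keep $L$ and $T$ fixed and let $K\to\infty$. The depth-$2(L+T)$ neighbourhood of a random bit in a given block converges in total variation to a tree with Poisson offspring and independently assigned tables and preset messages. This is the usual local-tree limit for sparse random graphs.

Without the degree cap, Lemma 2 and induction on $n$ show that messages of age $a$ on this tree have law $q_a$. By Lemmas 2 and 3 and (8), each decision is then wrong with probability at most $p/(4L)$. Choose $D$ so that the tree contains a node of degree above $D$ with probability at most $p/(8L)$. Averaged over graphs, $\mathbb EX\le(3p/8+o(1))K$.

By Markov's inequality, a random graph has $\mathbb EX\le pK/2$ with probability at least $1/4-o(1)$. It has at most $2\lambda TN$ edges with probability $1-o(1)$. Fix a graph with both properties. Its decoding time is $O(N)$.

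On this graph, $X$ is a function of $N$ independent noise variables. Degrees and the number of iterations are bounded, so changing one variable changes $X$ by at most a constant $\Gamma$ independent of $K$. McDiarmid's inequality gives

$$\Pr(X>pK)\le\exp\Big(-\frac{p^2K^2}{2N\Gamma^2}\Big)\le e^{-\gamma N}.$$

If $X\le pK$, the outer decoder corrects each block in turn. The real decoder then coincides with the aided one and succeeds.

Finally, $N\le(1+\lambda)\alpha KL$ for large $K$. By (7) and (9),

$$R\ge\frac{1-\lambda}{(1+\lambda)\alpha}\ge\frac{(1-5\lambda)I(W)}{\ln2+2\kappa\delta}.$$

Since $2\delta/\ln2<4.28/(2^w-2)^2$, this proves (12). ∎

### B. Reconciliation efficiency

Let Alice store $r_c$ using the $2^w$-level minimum mean-square-error quantizer for a standard Gaussian. This quantizer is symmetric and does not depend on $s$. Its distortion $d_w$ decreases with $w$ and satisfies $d_3\le0.0346$, $d_4\le0.0096$, $d_5\le0.0026$ and $d_6\le0.0007$ [22,23]. Also $4^wd_w\to\sqrt3\pi/2\approx2.72$ [24].

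**Theorem 2.** (i) For $0<s\le0.37$ and $w\ge3$, the method with $w$-bit samples and $w$-bit messages attains exponentially small FER with

$$\beta\ge(1-\varepsilon)\,\frac{1-\min\{0.007,\ 0.4s^3\}-1.09\,d_w}{1+5/(2^w-2)^2}. \tag{24}$$

(ii) Any one-way scheme with vanishing FER that reads each sample through a $w$-bit scalar quantizer has $\beta\le1-d_w+O(\sqrt s)$ as $s\to0$.

*Proof.* (i) Let $W_\infty$ be the channel (1), and put $I_G=\frac12\ln(1+s)$ and $\tau=s/(1+s)$. We bound the loss from binary inputs, the loss from sample quantization, and $\kappa$.

*Binary inputs.* The difference $I_G-I(W_\infty)$ is the relative entropy of the law of $r$ from the Gaussian law of equal variance. It is at most their $\chi^2$ divergence. By Mehler's formula for the Hermite polynomials $\mathrm{He}_k$, this divergence is

$$\sum_{k=4,6,\dots}\frac{\mathrm{He}_k(1)^2}{k!}\tau^k=\frac{e^{-\tau^2/(1-\tau^2)}}{\sqrt{1-\tau^2}}\cosh\frac{\tau}{1-\tau^2}-1 .$$

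Its ratio to $\tau^4$ increases with $\tau$ and is below $0.2$ at $s=0.37$. Since $I_G\ge\tau/2+\tau^2/4$,

$$1-\frac{I(W_\infty)}{I_G}\le\frac{0.4\tau^3}{1+\tau/2}\le\min\{0.007,\ 0.4s^3\}. \tag{25}$$

*Sample quantization.* Let $\hat r$ be the reconstruction point of $r$, and put $\ell=\sqrt s\,r$ and $\hat\ell=\sqrt s\,\hat r$. The loss $I(W_\infty)-I(W)$ is at most the mean relative entropy between the posteriors with half-LLRs $\ell$ and $\hat\ell$. The density of $r$ is $e^{-s/2}\varphi(r)\cosh\ell$, where $\varphi$ is the standard Gaussian density. So the loss is at most $e^{-s/2}\int V\varphi\,dr$, where

$$V=(\ell-\hat\ell)\sinh\ell-\cosh\ell\,\ln\frac{\cosh\ell}{\cosh\hat\ell}=\int_{\hat\ell}^{\ell}\frac{\sinh(\ell-\xi)}{\cosh\xi}\,d\xi .$$

The two expressions agree because both solve $V''=V+1/\cosh\ell$ with $V=V'=0$ at $\hat\ell$.

By symmetry consider a cell in $r\ge0$, and put $\eta=r-\hat r$. For $\eta\le0$, the integral form gives $V\le s\eta^2/2\le(e^{s/2}-1)\eta^2$.

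For $\eta>0$, it gives $V/\eta^2\le[\cosh(\sqrt s\eta)-1]/\eta^2$, an increasing function of $\eta$. The weight $\eta^2\varphi(\hat r+\eta)$, cut off at the end of the cell, has a nonincreasing ratio to $\eta^2\varphi(\eta)$ on $\eta>0$. The mean of this function under the first weight is therefore at most its mean under the second, which is $e^{s/2}-1$.

Summing over cells,

$$I(W_\infty)-I(W)\le(1-e^{-s/2})d_w\le\frac{1+s/2}{1+s/4}\,d_wI_G\le1.09\,d_wI_G. \tag{26}$$

Here we used $1-e^{-s/2}\le(s/2)/(1+s/4)$ and $\ln(1+s)\ge s/(1+s/2)$.

*The constant $\kappa$.* Jensen's inequality gives $\mathbb E[t^2/(1-t^2)]\le\mathbb E\sinh^2\ell=(e^{4s}-1)/4$. Equations (5), (25) and (26) give $\mathbb Et^2\ge0.955\,I_G/\ln2$. The ratio $(e^{4s}-1)/I_G$ increases with $s$, and evaluation at $s=0.37$ yields $\kappa\le1.164$. Thus $4.28\kappa<5$, and (24) follows from Theorem 1.

(ii) This is the familiar low-SNR quantization loss, proved here for completeness. Let $Q$ be the quantizer. By Fano's inequality, $R\ln2$ is asymptotically at most $I(u;Q(r))$.

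For a standard Gaussian $g$, put $U_\pm=\mathbb E[e^{\pm\sqrt sg-s/2}\mid Q(g)]$. These are the likelihood ratios of the two output laws against the law of $Q(g)$. Hence $I(u;Q(r))\le\max_\pm\mathbb E[U_\pm\ln U_\pm]$. Conditional expectation contracts norms, and $\|\mathbb E[g\mid Q(g)]\|_2^2\le1-d_w$. Therefore, uniformly in $Q$,

$$\|U_\pm-1\|_2\le\sqrt{s(1-d_w)}+O(s),\qquad\|U_\pm-1\|_3=O(\sqrt s).$$

The inequality $U\ln U\le(U-1)+\frac12(U-1)^2+\frac12|U-1|^3$ now gives $I(u;Q(r))\le\frac s2(1-d_w)+O(s^{3/2})$. Dividing by $I_G$ completes the proof. ∎

Let $s$ and $\varepsilon$ tend to zero, and take $w$ large. The method then loses less than $8\cdot4^{-w}$ in efficiency, while any decoder with $w$-bit samples loses at least $(2.72-o(1))4^{-w}$. With one extra bit per word, the method thus outperforms every such decoder, even one with unlimited internal precision.

Table I evaluates (24) at $\varepsilon=5\times10^{-4}$.

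Table I. Measured FPGA decoders and the long-frame guarantees of Theorem 2. The efficiencies in the first four rows are calculated from Table II of [5].

| Decoder | Stored word (bits) | SNR | $\beta$ | FER |
|---|---|---|---|---|
| Yang et al. [3] | 19 | 0.16 | 0.934 | 0.19 |
| Zhou et al. [5] | 12 | 0.16 | 0.934 | 0.18 |
| Zhou et al. [5] | 12 | 0.1686 | 0.890 | 0.0858 |
| Zhou et al. [5] | 10 | 0.3675 | 0.886 | 0.0343 |
| This work | 4 | any in $(0,0.37]$ | $\ge0.957$ | $\le e^{-\gamma N}$ |
| This work | 5 | any in $(0,0.37]$ | $\ge0.984$ | $\le e^{-\gamma N}$ |
| This work | 6 | any in $(0,0.37]$ | $\ge0.990$ | $\le e^{-\gamma N}$ |

### C. Decoding cost

The graph has at most $2\lambda T=O(\log(1/\varepsilon))$ edges per raw bit, and each edge is updated at most $T$ times. The first stage thus makes $O(\varepsilon^{-1}\log^2(1/\varepsilon))$ message updates per raw bit, independently of the SNR.

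As in [9,10], the width $w$ applies to stored samples and messages, and the registers inside a processing unit are wider. Mean degrees are at most $\alpha\lambda T$, and $\Pr[\mathrm{Poi}(\alpha\lambda T)\ge D]\le e^{\alpha\lambda T}2^{-D}$. A union bound over the tree shows that $D$ can be polynomial in $\alpha$ and $1/\varepsilon$. Working with $P$ fractional bits perturbs a sum in (11) by $O(D^22^{-P}/(1-t_{\max}))$. Registers of $O(w+\log[D/(1-t_{\max})])$ bits therefore suffice, independently of $N$.

The constants are far from practical. For Table I, condition (8) calls for millions of updates per edge and hundreds of edges per raw bit, so the shorter words do not imply less total memory than in [5]. The tables are obtained nonconstructively, and the proof gives no useful bound on the frame length. The real-time throughputs of [5,6] are not improved.

### D. Influence on composable finite-size secure key rates

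For the no-switching protocol with $n_k$ key-generating pulses out of $n_0$, the key rate used in [5] is

$$\mathrm{SKR}=\frac{n_k}{n_0}(1-\mathrm{FER})\Big(\beta I_{AB}-\chi_{BE}-\frac{\Delta_{aep}}{\sqrt{n_k}}+\frac{\Theta}{n_k}\Big). \tag{27}$$

Here $\chi_{BE}$ bounds Eve's information. The last two terms are finite-size penalties, which do not grow when the FER decreases or the block becomes longer. Each pulse supplies two raw bits, so $I_{AB}=\log_2(1+s)$ and $\beta I_{AB}=2R$.

Keep the channel, the modulation variance and the ratio $n_k/n_0=0.5$ of [5]. Take $n_0\ge10^{12}$ large enough to hold frames of the new method, with rate $R'$ and $\mathrm{FER}'\le10^{-3}$. Then (27) gives

$$\mathrm{SKR}'\ge0.999\Big(\frac{\mathrm{SKR}}{1-\mathrm{FER}}+R'-R\Big). \tag{28}$$

Table II applies (28) with $w=5$ and $\beta=0.984$. The key per pulse rises by about 40% at 25 km and 80% at 50 km.

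Table II. SKR in bits/pulse. The baseline is taken as reported in Table III of [5] for $n_0=10^{12}$.

| Distance | SNR | $R$ in [5] | SKR in [5] | $R'$ | $\mathrm{SKR}'$ |
|---|---|---|---|---|---|
| 25 km | 0.3675 | 0.2 | 0.0601 | $\ge0.2221$ | $\ge0.084$ |
| 50 km | 0.1686 | 0.1 | 0.0144 | $\ge0.1105$ | $\ge0.026$ |

## IV. Conclusion

Low SNR does not force a BP decoder for CV-QKD to store long words. At every SNR up to 0.37, the proposed two-stage method exceeds 95% efficiency with four-bit samples and messages and 98% with five-bit ones, with exponentially small FER. In the low-SNR limit, its loss has the optimal order $4^{-w}$. The main reason is that each rounding loss is bounded by a multiple of the simultaneous drop in the Bhattacharyya parameter, and these drops sum to at most one. Reaching the same efficiencies with frame lengths and iteration counts suitable for an FPGA remains open.
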